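# p-optimal fields, one variable at a time

Claude

*Autonomous unpublished manuscript*

## Short proofs of cell decomposition, classification and preparation

**Abstract.** Darnière and Halupczok characterised p-optimal fields by cell decomposition. Under an extreme value hypothesis, they also classified infinite definable sets by dimension. We give short proofs of these theorems, and of their relative minimality and cell preparation theorems, without that hypothesis. The classification follows from a few explicit bijections on the line and one compactness argument. It needs neither a preparation theorem nor Cluckers' classification of semi-algebraic sets, which it reproves.

## 1. Statements

### Notation

Let $K$ be an expansion of a $p$-adically closed field. Write $v$ for its valuation, $R$ for its valuation ring, $\pi$ for a uniformiser, and $q=|R/\pi R|$. The value group $\Gamma$ is a $\mathbb Z$-group with $v(\pi)=1$, and $|a|\le|b|$ means $v(a)\ge v(b)$.

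*Definable* allows parameters. *Semi-algebraic* means definable in the ring language. Subsets of $K^m\times(\Gamma\cup\{\infty\})^d$ are identified with their inverse images in $K^{m+d}$.

The ball of radius $\gamma\in\Gamma$ around $a$ is $B(a,\gamma)=\{t: v(t-a)\ge\gamma\}$. It is the disjoint union of $q^k$ balls of radius $\gamma+k$.

Let $P_N$ be the set of $N$-th powers, and $P_N^*=P_N\setminus\{0\}$. For $M\ge1$, let $\mathrm{ac}_M:K^\times\to(R/\pi^MR)^\times$ be the angular component: the semi-algebraic homomorphism that sends $\pi$ to $1$ and reduces units modulo $\pi^M$ [CL]. Put $\mathrm{ac}_M(0)=0$ and
$$Q_{N,M}=\{t\in K^\times: v(t)\in N\Gamma,\ \mathrm{ac}_M(t)=1\}.$$
The groups $P_N^*$ and $Q_{N,M}$ have finite index in $K^\times$, and each group of one kind contains one of the other kind. In elementary extensions, their cosets have representatives in $K$.

For such a group $G$, a *cell mod $G$* is a set
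$$\{(x,t)\in X\times K:\ |\nu(x)|\le|t-c(x)|\le|\mu(x)|,\ \ t-c(x)\in\lambda G\}$$
with non-empty fibres over its definable base $X\subseteq K^m$. Here $\lambda\in K$, the *centre* $c:X\to K$ is definable, and each *bound* $\nu,\mu$ is a definable map to $K^\times$ or a constant $0$ or $\infty$. Thus a cell in $K$ is a point or a set
$$\{t: t-c\in\lambda G,\ v(t-c)\in I\},$$
with $\lambda\neq0$ and $I$ an interval of $\Gamma$. We can always *shrink $G$* to a smaller such group: split $\lambda G$ into cosets and discard empty fibres.

A family of cells *refines* $(A_i)$ if it partitions $\bigcup A_i$ and each cell is contained in or disjoint from each $A_i$.

A set is *$d$-basic* if it has the form $\{f\in P_N\}$, where $f$ is a polynomial in the last $d$ variables whose coefficients are total definable functions of the other variables. *Basic* means 1-basic. The structure $K$ is

- *p-optimal* if every definable subset of every $K^m$ is a Boolean combination of basic sets;
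- *strongly p-minimal* if, in every $K'\equiv K$, all definable subsets of $K'$ are semi-algebraic.

### The theorems

**Theorem A (cell decomposition).** *The following are equivalent.*

1. *$K$ is p-optimal.*
2. *Every finite family of definable subsets of any $K^{m+1}$ is refined by finitely many cells mod $P_N^*$, for some $N$.*
3. *$K$ is strongly p-minimal and has definable Skolem functions.*

**Theorem B (classification).** *If $K$ is p-optimal, every infinite definable set $S$ is in definable bijection with $K^{\dim S}$. Two infinite definable sets are in definable bijection if and only if they have the same dimension.*

**Theorem C (relative minimality).** *If $K$ is strongly p-minimal, every definable subset of $K\times(\Gamma\cup\{\infty\})^d$ is semi-algebraic. If $K$ is p-optimal and $m\ge1$, every definable subset of $K^m\times(\Gamma\cup\{\infty\})^d$ is a Boolean combination of $(d+1)$-basic sets.*

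**Theorem D (preparation).** *Let $K$ be p-optimal, and let $\theta_i:A_i\subseteq K^{m+1}\to K$ be finitely many definable functions. There is $e\ge1$ with the following property. For every $n\ge1$, there are a multiple $N$ of $e$, an integer $M>2v(e)$, and finitely many cells mod $Q_{N,M}$ refining $(A_i)$, such that on each cell $H\subseteq A_i$*
$$\theta_i(x,t)\in(1+\pi^nR)\,h(x)\,\big[\lambda^{-1}(t-c(x))\big]^{\alpha/e}. \tag{1}$$
*Here $c$ and $\lambda$ are those of $H$. The integer $\alpha$ and the continuous definable function $h$ depend on $i$ and $H$.*

The root in (1) is defined in (F3) below. If $\lambda=0$, the last factor is read as $1$.

### Earlier work

These are the main results of Darnière and Halupczok [DH]: Theorem 3.2, Theorem 5.6, Theorem 4.1 with Corollary 4.4, and Theorem 5.3. Their version of (1) allows an extra $e$-th root of unity. The implication (3)⇒(2) of Theorem A is due to Mourgues [Mo].

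For B, C and D, [DH] assumes the *Extreme Value Property*: every continuous definable map from a non-empty closed bounded subset of $K$ to $\Gamma$ has a maximum. Cubides Kovacsics and Delon [CD] proved that this holds in all strongly p-minimal fields, using clustered cell decomposition. Johnson [J, §2] gave a short proof for maps on $R$.

So the statements above are essentially known. To my knowledge, the shortest existing route to Theorem B has the following steps.

1. Rerun Denef's cell decomposition [D, §7] for basic functions.
2. Prove the Extreme Value Property.
3. Combine it with generic continuity to obtain C.
4. Rerun [D, Theorem 6.3] to obtain D.
5. Use D to map every definable set bijectively onto a semi-algebraic set.
6. Apply Cluckers' classification [C1], which rests on a rectilinearisation theorem in all dimensions.

### What is new

The contribution is the proofs.

- **Theorem B needs none of these six steps.** Every infinite semi-algebraic subset of the line is in bijection with the line, and these bijections can be chosen definably in families (§5).
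- **Theorem A needs cell decomposition only on the line**, where we prove it directly (§§3–4).
- **Theorem C follows from a short count of balls** (§6), without continuity or the Extreme Value Property. That property becomes a corollary. Theorem D follows from the same count (§7).

## 2. Quoted facts

Each fact below is also used in [DH]. The first three concern only the pure field.

**(F1)** [Ma, PR] Every semi-algebraic set is a Boolean combination of sets $\{f\in P_N\}$, with $f$ a polynomial.

**(F2)** [vdD] Coordinate projections of semi-algebraic sets have semi-algebraic sections. The appendix gives a short derivation from §3.

**(F3)** (Hensel's lemma; see [C1].) If $M>v(e)$, then $t\mapsto t^e$ is an isomorphism $Q_{N,M}\to Q_{eN,M+v(e)}$. In particular, $1+\pi^MR\subseteq Q_{N,M}\subseteq P_N^*$ when $M>2v(N)$. We write $t^{1/e}$ for the inverse of $Q_{1,v(e)+1}\to Q_{e,2v(e)+1}$.

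The other three hold when $K$ is strongly p-minimal.

**(F4)** [HM, Corollary 6.4] Definable bijections preserve dimension. Here $\dim S$ is the largest $d$ such that some coordinate projection of $S$ to $K^d$ has non-empty interior.

**(F5)** [C2, Theorems 1 and 6] Definable subsets of $\Gamma^d$ are Presburger-definable, hence semi-algebraic. If $F:\Delta\subseteq\Gamma\to\Gamma$ is definable, then $\Delta$ splits into finitely many intersections of an interval with a congruence class, on each of which $eF(\gamma)-\alpha\gamma$ is constant for some integers $e\ge1$ and $\alpha$.

**(F6)** [CDL] Every definable function is continuous on each piece of some finite definable partition of its domain.

Theorem A uses only (F1)–(F3). Theorem B also uses (F4), in its last step. Fact (F6) serves only for the word "continuous" in Theorem D.

## 3. Subsets of the line

This section applies to every $p$-adically closed field.

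Let $C\subseteq K$ be finite and non-empty, and let $n\in\mathbb N$. Say that $(C,n)$ *controls* a map $f$ on $K$, with any target, if
$$B(a,\gamma)\cap C=\emptyset\quad\Longrightarrow\quad f\text{ is constant on }B(a,\gamma+n).$$
A set is *controlled* if its indicator function is. One may enlarge $C$ and $n$, so a finite tuple of controlled maps is controlled. This is the notion of preparation used in Hensel minimality [CHR], with no definability requirement on $C$.

**Lemma 1.** *Suppose that $(C,n)$ controls $f$, and let $M>n$. Then $K\setminus C$ is a finite disjoint union of cells mod $Q_{1,M}$ with centres in $C$, such that on a cell with centre $c$:*

- *$f(t)$ depends only on $v(t-c)$;*
- *for each $c'\in C$, the function $v(t-c')$ is constant or equal to $v(t-c)$.*

*Proof.* Order $C$. Group the points $t\in K\setminus C$ according to three data:

- the first $c\in C$ that is nearest to $t$;
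- the value $\mathrm{ac}_M(t-c)$;
- the position ($<$, $=$ or $>$) of $v(t-c)$ relative to each $v(c-c')$, $c'\in C$.

A class $V$ lies in the cell $V'=\{t: t-c\in\lambda Q_{1,M},\ v(t-c)\in I\}$ defined by the last two data. Take $t\in V$ and $t'\in V'$, and put $\gamma=v(t-c)$.

Suppose that $v(t'-c)=\gamma$. Then $t'\in B(t,\gamma+M)$, while $B(t,\gamma+1)$ misses $C$. So $f(t')=f(t)$. Moreover $t$ and $t'$ are at the same distance from each point of $C$, so $t'\in V$.

Otherwise $I$ is not a singleton, so it contains no $v(c-c')$. For both $t$ and $t'$, the nearest points of $C$ are then the $c'$ with $v(c-c')>I$. Again $t'\in V$.

Thus $V=V'$, and the first property holds. Since $c$ is nearest to $t$, we have $v(t-c')=\min(v(t-c),v(c-c'))$ on $V$. This gives the second property. ∎

**Lemma 2.** *Every semi-algebraic $X\subseteq K$ is controlled, and is a finite disjoint union of cells mod some $Q_{N,M}$.*

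*Proof.* By (F1), membership of $t$ in $X$ depends only on the classes $g(t)P_N^*$, for some $N$ and finitely many monic irreducible $g\in K[T]$. Let such a $g$ have roots $\alpha_1,\dots,\alpha_d$ in an algebraic closure, and let $c_g\in K$ be their mean.

Since $K$ is henselian, $v(a-\alpha_i)$ is independent of $i$ for $a\in K$. From $d(a-c_g)=\sum_i(a-\alpha_i)$ we get the classical estimate
$$v(a-\alpha_i)\le v(a-c_g)+v(d).$$
Suppose that $c_g\notin B(a,\gamma)$ and $v(t-a)\ge\gamma+v(d)+2v(N)$. Then each ratio $(t-\alpha_i)/(a-\alpha_i)$ has the form $1+\varepsilon$ with $v(\varepsilon)>2v(N)$. So does their product $g(t)/g(a)$, which lies in $P_N^*$ by (F3). Hence $X$ is controlled, with any $C$ containing all the $c_g$.

Apply Lemma 1 with $M>2v(N)$ large, and shrink the group to $Q_{N,M}$. Take one of the cells, with centre $c$. For each $g$, put $\beta=v(c-\alpha_i)=v(g(c))/d$. Comparing factors as before gives
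$$
\begin{aligned}
g(t)&\in(t-c)^dP_N^* &&\text{if } v(t-c)<\beta-2v(N),\\
g(t)&\in g(c)P_N^* &&\text{if } v(t-c)>\beta+2v(N).
\end{aligned}
$$
On the cell, the class of $g(t)$ is therefore constant in each of these two ranges. Only finitely many values of $v(t-c)$ remain, and at each of them membership in $X$ is constant by Lemma 1. Cut the cell accordingly, for every $g$. Each resulting cell is contained in or disjoint from $X$. The points of $C$ are cells too. ∎

## 4. Proof of Theorem A

We pass from one variable to several by a standard principle, also used in [C2] and [DH].

**Lemma 3.** *Suppose that $K$ has definable Skolem functions. Let $\Phi$ be a set of formulas $\varphi(x,z)$ over $K$, where the length of $z$ may vary. Suppose that for all $K'\succeq K$ and $x\in K'^m$, some $\varphi\in\Phi$ satisfies $K'\models\exists z\,\varphi(x,z)$.*

*Then $K^m$ has a finite definable partition such that, on each piece, $\varphi(x,\zeta(x))$ holds for a single $\varphi\in\Phi$ and a definable map $\zeta$.*

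*Proof.* By compactness, finitely many of the sets $\{x:\exists z\,\varphi(x,z)\}$ cover $K^m$. Make them disjoint and choose $z$ by Skolem functions. ∎

**(1)⇒(3).** Write a definable $S\subseteq K^{m+1}$ as a Boolean combination of basic sets, and collect all the coefficient functions in one map $g:K^m\to K^r$. Then
$$S(x,t)\iff T(g(x),t)$$
for a parameter-free ring formula $T$.

If $S$ is defined without parameters, the sentence $\forall x\,\exists z\,\forall t\,(S(x,t)\leftrightarrow T(z,t))$ passes to every $K'\equiv K$. This gives strong p-minimality.

By (F2), $T$ has a Skolem function $\sigma$, and then $\sigma\circ g$ is one for $S$. Projections forgetting several variables are handled one variable at a time.

**(3)⇒(2).** By passing to Boolean atoms and shrinking groups, it suffices to partition a single definable $S\subseteq K^{m+1}$ into cells. In any $K'\succeq K$, Lemma 2 shows that each fibre $S_x$ is a finite disjoint union of cells mod some $P_N^*$.

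Fix the *discrete data*: the group, the number of cells, their elements $\lambda\in K$, and which bounds are $0$ or $\infty$. The assertion that these cells partition $S_x$ is then a formula $\varphi(x,z)$, where $z$ lists the centres and the other bounds. Lemma 3 makes $z$ a piecewise definable function of $x$. Finally, shrink to a common $P_N^*$.

**(2)⇒(1).** Put $\ell=q+1$, which is prime to $p$. Then
$$|a|\le|b|\iff b^\ell+\pi a^\ell\in P_\ell .$$
Indeed, the forward direction is Hensel's lemma, and if $|a|>|b|$ then $v(b^\ell+\pi a^\ell)\equiv1 \pmod \ell$. Taking $b=0$ expresses $a=0$. The condition $x\in X$ is the vanishing of the indicator function of the complement of $X$.

After extending centres and bounds by $0$ outside the base, every condition defining a cell mod $P_N^*$ is therefore a Boolean combination of basic conditions. ∎

## 5. Proof of Theorem B

Write $X\cong Y$ for definable bijection, $X+Y$ for disjoint union, and $kX$ for $k$ disjoint copies of $X$. Say that $Z$ *absorbs* $X$ if $Z+X\cong Z$. The sets absorbed by $Z$ are closed under $\cong$ and $+$. Moreover,

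$(*)$ *if $Z$ absorbs $X$, so does every definable set $W$ containing a copy of $Z$.*

To see this, add the complement of that copy in $W$ to both sides of $Z+X\cong Z$.

The use of power maps in the next proof comes from Cluckers and Haskell [CH].

**Proposition 4.** *In a pure $p$-adically closed field, $K$ absorbs every semi-algebraic $X\subseteq K$. If $X$ is infinite, then $X\cong K$.*

*Proof.* Put $E=E_{N,M}=Q_{N,M}\cap R$. Consider an infinite cell mod $Q_{N,M}$, and translate its centre to $0$. If its interval is all of $\Gamma$, cut it in two. Apply $t\mapsto1/t$ if necessary to make the valuations bounded below, and divide by an element of least valuation. The result is $E$, or $E\setminus aE$ for some $a\in E$.

By Lemma 2, it therefore suffices to show that $K$ absorbs three kinds of set.

*(a) The set $E\setminus aE$.* We have $E=aE+(E\setminus aE)$ and $aE\cong E$. So $E$ absorbs this set, and $(*)$ applies.

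*(b) The set $E$.* Put $Z=E_{N,M+1}$ and $\ell=q+1$. The set $E$ is the disjoint union of $q$ unit multiples of $Z$. Also,
$$Z=\bigsqcup_{0\le j<\ell}\pi^{jN}E_{\ell N,M+1},$$
and $t\mapsto t^\ell$ maps $Z$ bijectively onto $E_{\ell N,M+1}$ by (F3). Thus $Z\cong(q+1)Z\cong Z+E$, and $(*)$ applies.

*(c) A point.* By (b), $K$ absorbs $R\setminus\{0\}\cong(q-1)E_{1,1}$. By (a), it absorbs $R\cong1+\pi R=E_{1,1}\setminus\pi E_{1,1}$. Hence
$$K+\{0\}\cong K+(R\setminus\{0\})+\{0\}\cong K+R\cong K.$$

Now let $X$ be infinite. By Lemma 2 it contains a ball, hence a copy of $R$. The line $K$ embeds in $R$ by $t\mapsto\pi t$ for $t\in R$ and $t\mapsto1+1/t$ for $t\notin R$. So $X\cong K+Y$ for some semi-algebraic $Y\subseteq X$, and $K+Y\cong K$. ∎

*Proof of Theorem B.* We show by induction on $m$ that every definable subset of $K^m$ is isomorphic to a finite, possibly empty, sum of spaces $K^j$. The case $m=0$ is trivial.

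Let $S\subseteq K^{m+1}$ be definable. By Theorem A and Proposition 4, in every $K'\succeq K$ each fibre $S_x$ satisfies, for some $z$, a formula of one of these two forms:

- "$S_x$ consists of the $k$ distinct points $z_1,\dots,z_k$", where $k\ge0$;
- "$\psi(\cdot,\cdot,z)$ is the graph of a bijection from $S_x$ onto the whole field", where $\psi$ is a ring formula.

By Lemma 3, $K^m$ splits into finitely many definable sets $X$, on each of which one formula works with $z=\zeta(x)$ definable. Then
$$S\cap(X\times K)\cong kX\qquad\text{or}\qquad S\cap(X\times K)\cong X\times K.$$
Applying the induction hypothesis to each $X$ completes the induction.

Now let $S$ be infinite. The largest exponent $d$ in its sum is at least $1$. By Proposition 4, $K+K\cong K$ and $K+K^0\cong K$. Multiplying by $K^j$ shows that $K^{j+1}$ absorbs both $K^{j+1}$ and $K^j$. By $(*)$, $K^d$ absorbs $K^j$ for every $j\le d$. Hence $S\cong K^d$.

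Finally, (F4) gives $d=\dim S$, and also the "only if" direction. ∎

A pure $p$-adically closed field is p-optimal by (F1), so this also proves the classification theorem of [C1].

## 6. Proof of Theorem C

**Proposition 5.** *Let $K$ be strongly p-minimal and $S\subseteq K\times\Gamma^d$ definable. Then the map $t\mapsto S_t\subseteq\Gamma^d$ is controlled.*

We mark balls by an extremal choice, an idea from [DH, Lemma 4.3]. A largest-radius function and reduction modulo an integer both appear in [J, §2]. The new point is the uniform bound in Step 1, which replaces the Extreme Value Property.

*Proof.* Call a ball *bad* if $t\mapsto S_t$ is not constant on it. A ball containing a bad ball is bad. Say that a set *splits* a ball if it meets the ball without containing it.

**Step 1. For some integer $k\ge1$, there are fewer than $q^k$ bad balls of each radius.**

Order $\Gamma$ by absolute value, positive elements first, so that the order begins $0,1,-1,2,-2,\dots$. Order $\Gamma^d$ lexicographically. This is a Presburger-definable order which well-orders $\mathbb Z^d$. By (F5), every non-empty definable subset of $\Gamma^d$ thus has a least element.

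For a bad ball $B$, let $\delta(B)$ be the least $\delta\in\Gamma^d$ such that $\{t:(t,\delta)\in S\}$ splits $B$. For $\gamma\in\Gamma$, the definable set
$$X_\gamma=\{t:\ B(t,\gamma)\text{ is bad and }(t,\delta(B(t,\gamma)))\in S\}$$
splits every bad ball of radius $\gamma$.

By Lemma 2, some $(C,n)$ controls $X_\gamma$. If $X_\gamma$ splits $B(a,\gamma)$, then $B(a,\gamma-n)$ meets $C$. So there are at most $|C|q^n$ bad balls of radius $\gamma$. The same argument gives finiteness for every radius in every elementary extension, and compactness gives a uniform bound.

**Step 2. One function with finitely many values detects all bad balls.**

Let $\rho(t)$ be the largest $\gamma$ such that $B(t,\gamma)$ is bad, and put $\rho(t)=0$ if there is no largest one.

Let $B(a,\gamma)$ be bad. By Step 1, one of its $q^k$ subballs of radius $\gamma+k$ is not bad. Any $t$ in that subball satisfies
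$$\gamma\le\rho(t)<\gamma+k.$$
The ball $B(a,\gamma-k)$ is also bad, so in the same way it contains a point $t'$ with
$$\gamma-k\le\rho(t')<\gamma.$$
Thus $0<\rho(t)-\rho(t')<2k$. We have shown that if $B(a,\gamma)$ is bad, then $\rho\bmod 2k$ is not constant on $B(a,\gamma-k)$.

The map $\rho\bmod2k$ has finitely many fibres, all definable. By Lemma 2, it is controlled by some $(C,n)$. Then $(C,n+k)$ controls $t\mapsto S_t$. ∎

*Proof of Theorem C.* Splitting according to which coordinates are $\infty$, we may assume $S\subseteq K\times\Gamma^d$. Apply Proposition 5 and Lemma 1. For $t$ in one of the resulting cells $V$, with centre $c$, we have
$$(t,\delta)\in S\iff(v(t-c),\delta)\in T,$$
where $T=\{(v(s-c),\delta): s\in V,\ (s,\delta)\in S\}\subseteq\Gamma^{d+1}$. By (F5), $T$ is semi-algebraic, and so are the finitely many fibres $S_c$ with $c\in C$. Hence $S$ is semi-algebraic.

For the second assertion, view $S$ as a subset of $K^{m-1}\times K^{d+1}$, with variables $(x,y)$. By the first assertion and (F1), in every $K'\succeq K$ each fibre $S_x$ is a Boolean combination of conditions $f(z,y)\in P_N$, with $f\in\mathbb Z[z,y]$ and parameters $z$. Lemma 3 gives $z=\zeta(x)$ on each of finitely many definable pieces $X$. Extend each $\zeta$ by $0$. The conditions $f(\zeta(x),y)\in P_N$ are $(d+1)$-basic, and so is $x\in X$, as in §4. ∎

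**Corollary** (first proved in [CD])**.** *Every strongly p-minimal field has the Extreme Value Property.*

*Proof.* By Theorem C, the map in question is semi-algebraic. For each semi-algebraic family of maps, the property is a sentence of the ring language. That sentence holds in finite extensions of $\mathbb Q_p$, where closed bounded sets are compact. ∎

## 7. Proof of Theorem D

Extend each $\theta_i$ by $0$ to $K^{m+1}$.

**Step 1. Choice of $e$.** Let $K'\succeq K$, and let $\theta:K'\to K'$ be definable. Call a cell with centre $c$ *$e$-good for $\theta$* if it is a point, or $\theta$ vanishes on it, or
$$e\,v(\theta(t))-\alpha\,v(t-c)$$
is finite and constant on it for some $\alpha\in\mathbb Z$.

Apply Proposition 5 to $\{(t,v(\theta(t))):\theta(t)\ne0\}$, and then Lemma 1. On each resulting cell, $v(\theta(t))$ is a definable function of $v(t-c)$. By (F5), $K'$ therefore has a finite partition into $e$-good cells, for some $e$.

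This assertion is first-order once $e$, the exponents $\alpha$ and the discrete data of the cells are fixed. It persists when $e$ is replaced by a multiple. By compactness, a single $e$ works for all the functions $\theta_i(x,\cdot)$, for all $K'\succeq K$ and $x\in K'^m$. This $e$ does not depend on $n$.

**Step 2. One fibre.** Fix $n$, $K'$ and $x\in K'^m$. For each $i$, choose a partition of $K'$ into cells that are $e$-good for $\theta_i(x,\cdot)$. Let $f(t)$ record, for every $i$:

- whether $(x,t)\in A_i$;
- which cell of the $i$-th partition contains $t$;
- the value $\mathrm{ac}_n(\theta_i(x,t))$.

The map $f$ is definable and has finitely many values, so some $(C,r)$ controls it. Enlarge $C$ to contain the centres of all the good cells. Apply Lemma 1 with $M>r$ and $M\ge n+2v(e)$. By (F5), the resulting cells split, without changing centres, into cells mod some $Q_{N,M}$ on which $f$ is constant. We may assume that $e$ divides $N$.

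Let $H$ be one of these cells, with centre $c$ and coset $\lambda Q_{N,M}$, where $\lambda\in K^\times$. If $\theta_i(x,\cdot)$ vanishes on $H$, then (1) holds with $h=0$.

Otherwise $H$ lies in a good cell with centre $c'\in C$, on which $\theta_i(x,\cdot)$ has no zero. By Lemma 1, $v(t-c')$ is constant or equal to $v(t-c)$ on $H$. In either case, $e\,v(\theta_i(x,t))-\alpha\,v(t-c)$ is constant on $H$ for some $\alpha\in\mathbb Z$.

Put $w=[\lambda^{-1}(t-c)]^{1/e}$. By (F3), $w\in Q_{1,M-v(e)}$, so $\mathrm{ac}_n(w)=1$. Thus $\theta_i(x,t)/w^\alpha$ has constant valuation and constant $\mathrm{ac}_n$ on $H$. This is exactly (1) on $H$, with $h$ any value of that quotient.

At a point $c\in C$, take $\alpha=0$ and $h=\theta_i(x,c)$.

**Step 3. Varying $x$.** With the discrete data and the exponents fixed, the conclusion of Step 2 is a formula in $x$, the centres, the bounds and the constants $h$. We include among the discrete data which cells lie in which $A_i$. Lemma 3 turns the centres, bounds and constants into piecewise definable functions of $x$.

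Shrink the finitely many groups that occur to a common $Q_{N,M}$. This replaces $\lambda$ by $\lambda u$, with $u$ in the old group, so it only multiplies $h$ by the constant $u^{\alpha/e}$. Split the bases by (F6) to make every $h$ continuous, and keep the cells contained in $\bigcup A_i$. ∎

## Appendix. Deriving (F2) from §3

Section 3 does not use (F2). We show that (F2) follows quickly from it, by the finite choice argument of [D, Lemma 7.1] and the criterion of [vdD].

Work in the ring language. Let $T\subseteq K^{r+1}$ be semi-algebraic, let $K'\succeq K$, and let $z\in K'^r$ satisfy $T_z\ne\emptyset$. Let $F$ be the field of elements of $K'$ definable over $K$ and $z$. By compactness, it suffices to show that $T_z$ meets $F$.

First, $F$ is relatively algebraically closed in $K'$. Indeed, let $Y$ be a minimal non-empty finite $F$-definable set, with $k$ elements and mean $b$. By minimality, the elements $y-b$ with $y\in Y$ all have the same valuation and the same $\mathrm{ac}_{v(k)+1}$. If they were non-zero, their sum would therefore be non-zero. Their sum is $0$, so $Y=\{b\}$.

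Now run the proof of Lemma 2 on $T_z$, starting from polynomials over $K[z]$. The factors $g$ have coefficients in $F$, so all centres lie in $F$. Intervals are cut only at finite distance from values $v(a)/d$ with $a\in F^\times$ and $d\ge1$. Write $a=\lambda b^d$, with $\lambda\in K$ and $0\le v(\lambda)<d$. Then $b\in F$, so all endpoints lie in $v(F^\times)$.

A cell of $T_z$ that is a point is a centre, so it lies in $F$. Any other cell, with centre $c$, contains a point $t$ with $v(t-c)$ at finite distance from an endpoint, or from $0$ if there is no endpoint. Then $v(t-c)=v(b)$ for some $b\in F^\times$. Choose a unit $u\in R$ with $\mathrm{ac}_M(ub)=\mathrm{ac}_M(t-c)$. The point $c+ub\in F$ lies in the cell. ∎
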